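# The incompressible limit of the two-fluid Euler–Maxwell system with large unprepared waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Besse and Cheverry derived incompressible extended magnetohydrodynamics (XMHD) from the periodic two-fluid Euler–Maxwell system, for prepared data of size $\varepsilon$. We remove the preparation assumption and obtain a convergence rate. For almost every plasma frequency and sufficiently smooth data, we allow the fast waves to have size $\varepsilon^\alpha$ for any $\alpha>1/2$. The limit then holds on every compact time interval on which the XMHD solution is smooth. Both the exponent $1/2$ and the rate are optimal. We also obtain an almost quadratic lifespan for data without a slow component.

## 1. Introduction

### 1.1 Setting

On $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$, for $\sigma\in\{e,i\}$ and with $\iota_e=-1$, $\iota_i=1$, consider
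$$
\begin{gathered}
\partial_tn_\sigma+\nabla\cdot(n_\sigma v_\sigma)=0,\qquad
m_\sigma(\partial_t+v_\sigma\cdot\nabla)v_\sigma+\frac{\nabla p_\sigma(n_\sigma)}{n_\sigma}=\iota_\sigma(E+v_\sigma\times B),\\
\partial_tE=\nabla\times B-\sum_\sigma\iota_\sigma n_\sigma v_\sigma,\qquad \partial_tB=-\nabla\times E .
\end{gathered}\tag{1}
$$
The pressures are smooth, with $p_\sigma'>0$. All data satisfy Gauss's laws $\nabla\cdot B=0$ and $\nabla\cdot E=n_i-n_e$, which the flow preserves. We write $\|\cdot\|_s$ for the $H^s$ norm and give $\mathbb T^3$ measure one.

Fix a background density $\underline n>0$ and put
$$
c_\sigma=\sqrt{p_\sigma'(\underline n)/m_\sigma},\quad \kappa_\sigma=\iota_\sigma\sqrt{\underline n/m_\sigma},\quad \beta_\sigma=(\underline nm_\sigma)^{-1/2},\quad \lambda=\kappa_e^2+\kappa_i^2 .
$$
Our unknown is $U=(\rho_\sigma,u_\sigma,E,B)\in\mathbb R^{14}$, where $n_\sigma=\underline n(1+\beta_\sigma\rho_\sigma/c_\sigma)$ and $v_\sigma=\beta_\sigma u_\sigma$. The linearized operator
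$$
\mathcal LU=\Big(-c_\sigma\nabla\cdot u_\sigma,\ -c_\sigma\nabla\rho_\sigma+\kappa_\sigma E,\ \nabla\times B-\sum_\sigma\kappa_\sigma u_\sigma,\ -\nabla\times E\Big)
$$
is skew-adjoint. Let $\mathbb P$ be the orthogonal projector onto its kernel, and let $\mathbb Q=I-\mathbb P$. We call $\mathbb PU$ the *slow part* and $\mathbb QU$ the *wave part*. Define
$$
\Omega_\sigma(U)=\nabla\times u_\sigma+\kappa_\sigma B,\qquad R(U,U')=\big(0,\ \beta_\sigma u_\sigma\times\Omega_\sigma(U'),\ 0,\ 0\big),\qquad\mathcal B=\mathbb PR .
$$
An *XMHD solution* is a field $S_*=\mathbb PS_*$ satisfying Gauss's laws and
$$\partial_tS_*=\mathcal B(S_*,S_*).\tag{2}$$
This is the slow limit model of [1]; see (14) below. It is shown in [1] to be equivalent to incompressible XMHD. It is locally well posed in $H^s$ for $s>5/2$, on a time interval depending only on the norm of the data.

### 1.2 Previous results

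The main theorem of Besse and Cheverry [1] assumes that $U(0)/\varepsilon$ converges in $H^s$, $s>5/2$, to a *prepared* datum, that is, one with no wave part. It concludes that $\varepsilon^{-1}U(t/\varepsilon)$ converges to an XMHD solution, without a rate.

For unprepared data of size $O(\varepsilon)$, Schochet's method [14] gives convergence, after filtering, to a resonant averaged system. The sequel [2] studies this system and shows that it can differ from XMHD. I know of no result for (1) on $\mathbb T^3$ that treats general small data beyond the local time scale $1/\|U(0)\|_s$.

On $\mathbb R^3$, Guo, Ionescu and Pausader [9] proved global existence for small localized data with $\Omega_\sigma=0$. Sun [15] obtained a lifespan inversely proportional to the vorticity, following the one-fluid result of Ionescu and Lie [11]. These proofs use time decay, which is absent on the torus.

Quadratic lifespans on tori are known for some other models: the irrotational electron Euler–Poisson system in two dimensions (Zheng [16]), derivative Schrödinger equations (Feola–Montalto [7]), and gravity–capillary waves (Feola–Montalto–Murgante [8]). These results do not cover (1), which has three wave speeds and an infinite-dimensional kernel.

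### 1.3 New results

The first theorem holds for all values of the parameters.

**Theorem 1.** *Let $s>5/2$ and $M>0$. There are $T,C,\varepsilon_0>0$ with the following property. If $\varepsilon\le\varepsilon_0$, $\|U(0)\|_s\le M\varepsilon$ and $\|S_*(0)\|_s\le M$, then the solutions of (1) and (2) exist and satisfy, for $0\le t\le T/\varepsilon$,*
$$
\|\mathbb PU(t)-\varepsilon S_*(\varepsilon t)\|_0\le C\big(\|\mathbb PU(0)-\varepsilon S_*(0)\|_0+\varepsilon^2\big),\qquad
\big|\|\mathbb QU(t)\|_0^2-\|\mathbb QU(0)\|_0^2\big|\le C\varepsilon^3 .
$$

For prepared data, interpolation recovers the convergence theorem of [1]. The introduction of [2] states that the slow part does not decouple from the fast part for this system. Theorem 1 shows that $\mathbb PU$ does decouple: in the limit, resonances involving waves act only on $\mathbb QU$.

The main result allows waves much larger than the slow flow, and an arbitrary time $T$.

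**Theorem 2.** *Fix $m_e,m_i,c_e,c_i$, with $c_e,c_i,1$ pairwise distinct. There are a number $N_0>3$ and a set $\Lambda\subset(0,\infty)$ of full measure such that the following holds whenever $\lambda\in\Lambda$.*

*For every integer $N>N_0$ and all $M,T>0$ there are $C,\delta_0>0$ with this property. Let $S_*\in C([0,T];H^N)$ be an XMHD solution with $\|S_*\|_N\le M$. Suppose that*
$$
\mathbb PU(0)=\varepsilon S_*(0),\qquad\|\mathbb QU(0)\|_N\le M\delta,\qquad \delta^{2-N_0/N}\le\varepsilon\le\delta\le\delta_0 .
$$
*Then the solution of (1) exists on $[0,T/\varepsilon]$. On that interval, for $0\le s\le N$,*
$$
\|U(t)\|_N\le C\delta,\qquad \|\mathbb PU(t)-\varepsilon S_*(\varepsilon t)\|_s\le C\delta^{2-s/N},\qquad \Big\|\int_0^t\mathbb QU\Big\|_0\le C\frac{\delta^2}{\varepsilon}.\tag{3}
$$

For $N$ large one may take $\delta=\varepsilon^\alpha$ with any $\alpha\in(1/2,1]$. The rescaled solution $\varepsilon^{-1}U(t/\varepsilon)$ may then be unbounded. Nevertheless it converges to $S_*$ in distributions, and its slow part converges in $C([0,T];H^3)$.

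Dilating the box by a factor $r$ amounts to multiplying $\lambda$ by $r^2$. So the theorem applies to any plasma with distinct speeds, in a cubic box of almost any size.

**Corollary.** *For these parameters and this $N$, data with $\|U(0)\|_N\le\delta\ll1$ have lifespan at least*
$$c\,\min\big(\|\mathbb PU(0)\|_N^{-1},\ \delta^{-2+N_0/N}\big).$$

To see this, apply Theorem 2 with $\varepsilon=\max(\|\mathbb PU(0)\|_N,\delta^{2-N_0/N})$ and use local existence for (2).

Some restriction on the parameters is necessary. If $p_e/m_e=p_i/m_i$, then (1) contains the compressible Euler equations. Their simple waves break in time $O(1/\delta)$ when the pressure law is genuinely nonlinear.

**Theorem 3 (optimality).** *Take the parameters and $N$ as in Theorem 2. There are a constant XMHD solution $S_*$ and a trigonometric polynomial $W_0=\mathbb QW_0$ such that, for all $M,T>0$, there are $c,\delta_0>0$ with this property. Let $\delta^2\le\varepsilon\le\delta\le\delta_0$. If the solution with datum $\varepsilon S_*+\delta W_0$ exists and satisfies $\|U\|_N\le M\delta$ on $[0,T/\varepsilon]$, then*
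$$\sup_{0\le t\le T/\varepsilon}\|\mathbb PU(t)-\varepsilon S_*\|_0\ge c\,\delta^2 .$$

Thus the $L^2$ error in (3) is sharp. At $\delta=\sqrt\varepsilon$, the uniform bound and the convergence to XMHD cannot both hold. I do not prove existence at this endpoint.

### 1.4 Method

The difficulty in Theorem 2 is that a low-frequency wave can be almost resonant with arbitrarily high frequencies lying near a cone. Dividing by the phase would lose derivatives. We replace $|\xi|$ in the Sobolev norm by a function that is exactly invariant under these almost resonant interactions (Section 5). The remaining cubic wave terms are divisible by the phase, by a Manley–Rowe identity.

The weight is inspired by Nekhoroshev's resonant blocks [13] and by Bourgain's frequency clusters (compare [7]). We also use the modified energy method [10], and an approach to small divisors in the spirit of Delort and Szeftel [6]. The use of vorticity to control the slow part has a precedent in Cheng [4]. Theorem 3 rests on a Stokes drift, as in Craik–Leibovich theory [5].

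We use the standard local theory of symmetric hyperbolic systems [12]: existence for a time inversely proportional to the norm of small data, continuation, and approximation by smooth solutions.

## 2. Structure of the system

Define $\Psi_\sigma(\rho_\sigma)=O(\rho_\sigma^3)$ by
$$\rho_\sigma+\Psi_\sigma'(\rho_\sigma)=\frac1{\beta_\sigma c_\sigma}\int_{\underline n}^{n_\sigma}\frac{p_\sigma'(z)}{m_\sigma z}\,dz,$$
and set
$$\Psi(U)=\sum_\sigma\Big(\frac{\beta_\sigma}{2c_\sigma}\rho_\sigma|u_\sigma|^2+\Psi_\sigma(\rho_\sigma)\Big),\qquad G=\nabla_U\Psi .$$
Let $G_2$ be the symmetric bilinear map giving the quadratic part of $G$. Since $v\cdot\nabla v=\nabla|v|^2/2-v\times(\nabla\times v)$, system (1) is exactly
$$\partial_tU=\mathcal L\big(U+G(U)\big)+R(U,U).\tag{4}$$
Pairing with $U+G(U)$ shows that $\frac12\|U\|_0^2+\int\Psi(U)$ is conserved.

**Spectrum.** For $\xi\ne0$ put $r=|\xi|$ and $\hat\xi=\xi/r$. Split each vector into its parts parallel and perpendicular to $\xi$. The symbol $\mathcal L(\xi)$ respects this splitting, with the densities counted as parallel. It exchanges the components $(\rho_\sigma,E)$ and $(u_\sigma,B)$.

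On $E^\perp$ we have $-\mathcal L(\xi)^2=\lambda+r^2=:\omega_3^2$. On $(u_e^\parallel,u_i^\parallel)$ we have
$$
-\mathcal L(\xi)^2=\begin{pmatrix}c_e^2r^2+\kappa_e^2&\kappa_e\kappa_i\\ \kappa_e\kappa_i&c_i^2r^2+\kappa_i^2\end{pmatrix},\tag{5}
$$
with eigenvalues $\omega_1^2<\omega_2^2$. Take $\omega_1,\omega_2,\omega_3>0$, and set $\omega_0=0$ and $\omega_{-a}=-\omega_a$. Then
$$\mathcal L(\xi)=\sum_{a=-3}^3\mathrm i\,\omega_a(\xi)\Pi_a(\xi),\qquad \overline{\Pi_a(\xi)}=\Pi_{-a}(-\xi),$$
with orthogonal projectors $\Pi_a$. At $\xi=0$ the eigenvalues are $0$ and $\pm\mathrm i\omega_3(0)$, and we put $\Pi_{\pm1}(0)=\Pi_{\pm2}(0)=0$.

Let $c_1=\min(c_e,c_i)$, $c_2=\max(c_e,c_i)$, $c_3=1$, $c_0=0$ and $c_{-a}=-c_a$. Since $\omega_1\ge c_1r$, every nonzero eigenvalue at $k\in\mathbb Z^3$ has modulus comparable to $\langle k\rangle$. So $\mathcal L^{-1}$, extended by zero on the kernel, maps $H^s$ to $H^{s+1}$.

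Direct computation shows that the range of $\mathcal L$ satisfies Gauss's laws and that $\Omega_\sigma\circ\mathcal L=0$. Hence $\mathbb P$ preserves Gauss's laws, and
$$\Omega_\sigma(\mathbb QU)=0,\qquad R(\,\cdot\,,\mathbb QU)=0.\tag{6}$$

## 3. The slow part, and proof of Theorem 1

Write $S=\mathbb PU$, $W=\mathbb QU$ and $Z=\mathcal L^{-1}W$. By (4) and (6),
$$\partial_tS=\mathcal B(U,S),\qquad \partial_tZ=W+Y,\qquad Y:=\mathbb QG(U)+\mathcal L^{-1}R(U,S).\tag{7}$$
Consequently
$$\partial_t\big(S-\mathcal B(Z,S)\big)=\mathcal B(S,S)-\mathcal B(Y,S)-\mathcal B\big(Z,\mathcal B(U,S)\big).\tag{8}$$

**Proposition 4.** *Let $s>5/2$ and $\varepsilon\le\delta\ll1$. Let $S_*$ be an XMHD solution and put $\bar S(t)=\varepsilon S_*(\varepsilon t)$. Suppose that $\|U\|_s\le M\delta$ and $\|S\|_s+\|\bar S\|_s\le M\varepsilon$ on $[0,t_1]$, where $t_1\le T/\varepsilon$. Then on this interval*
$$\|S-\bar S\|_0\le C_{M,T}\big(\|S(0)-\bar S(0)\|_0+\delta^2\big),\qquad\Big\|\int_0^tW\Big\|_0\le C_{M,T}\,\delta^2/\varepsilon .$$

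*Proof.* We have $\|Z\|_s\lesssim\delta$ and $\|Y\|_s\lesssim\delta^2$. The second claim follows from (7).

For $1\le s'\le s$ we have $\|\mathcal B(X,X')\|_{s'-1}\lesssim\|X\|_{s-1}\|X'\|_{s'}$. Hence $\tilde S=S-\mathcal B(Z,S)$ satisfies $\|\tilde S-S\|_{s-1}\lesssim\delta\varepsilon$, and (8) gives
$$\|\partial_t\tilde S-\mathcal B(\tilde S,\tilde S)\|_0\lesssim\varepsilon\delta^2 .$$
Let $D=\tilde S-\bar S$, which lies in $\ker\mathcal L$. Then
$$\langle\mathcal B(\tilde S,\tilde S)-\mathcal B(\bar S,\bar S),D\rangle=\langle R(D,\tilde S),D\rangle+\langle R(\bar S,D),D\rangle .$$
The first integrand on the right vanishes pointwise. Each velocity $u$ of $D$ is divergence free, so
$$u\times(\nabla\times u)=\nabla|u|^2/2-\nabla\cdot(u\otimes u).\tag{9}$$
After an integration by parts, the second term is therefore $O(\|\bar S\|_{W^{1,\infty}}\|D\|_0^2)$. Thus $\frac d{dt}\|D\|_0^2\lesssim\varepsilon(\|D\|_0^2+\delta^4)$, and Gronwall's lemma concludes. ∎

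*Proof of Theorem 1.* The local theory gives $\|U\|_s\lesssim\varepsilon$ on $[0,T/\varepsilon]$ and $\|S_*\|_s\lesssim1$ on $[0,T]$. Proposition 4 with $\delta=\varepsilon$ is the first estimate.

Now choose $S_*(0)=\mathbb PU(0)/\varepsilon$. Equation (2) conserves the $L^2$ norm, so $\|\mathbb PU\|_0^2$ varies by $O(\varepsilon^3)$. By conservation of energy, so does $\|U\|_0^2$. Subtracting gives the second estimate. ∎

From now on $c_e,c_i,1$ are pairwise distinct.

## 4. Small divisors

**Lemma 5.** *There is an integer $\mu\ge1$, depending only on $m_\sigma,c_\sigma$, such that for almost every $\lambda$ the following hold for all sufficiently large integers $L$.*

**(N1)** *Take at most three distinct pairs $(a_j,|k_j|)$, with $a_j\in\{1,2,3\}$, $k_j\in\mathbb Z^3$, $|k_j|\le L$, and $k_j\neq0$ unless $a_j=3$. For every integer vector $z$ with $0<|z|\le L$,*
$$\Big|\sum_jz_j\omega_{a_j}(k_j)\Big|\ge L^{-\mu}.$$

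**(N2)** *Take linearly independent $l_j\in\mathbb Z^3$ with $|l_j|\le L$, indices $d_j\in\{-3,\dots,3\}$, and $c\in\{c_1,c_2,c_3\}$. The distance $\varrho$ from the origin to the affine space $\{p: c\,l_j\cdot p=\omega_{d_j}(l_j)\text{ for all }j\}$ satisfies $|\varrho-1|\ge L^{-\mu}$.*

*Proof.* We first show that these quantities do not vanish identically in $\lambda$, even for real $z,k_j,l_j$.

*Step 1: the sums in (N1).* The $\kappa_\sigma^2$ are fixed positive multiples of $\lambda$. The determinant of (5) is $r^2(c_e^2c_i^2r^2+c_*^2\lambda)$, where
$$c_*^2=\frac{m_ec_e^2+m_ic_i^2}{m_e+m_i}>c_1^2 .$$
Its discriminant is $(\kappa_e^2-\kappa_i^2+(c_e^2-c_i^2)r^2)^2+4\kappa_e^2\kappa_i^2$. For $r>0$ this quadratic polynomial in $\lambda$ is positive on $\mathbb R$. By homogeneity its roots are $r^2\lambda_*$ and $r^2\bar\lambda_*$, with $\operatorname{Im}\lambda_*>0$ and $\lambda_*$ independent of $r$.

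The functions $\omega_1$, $\omega_2/\sqrt\lambda$ and $\omega_3/\sqrt\lambda$ are analytic in $1/\lambda$ at infinity. So a linear relation splits into one among the $\omega_1(r)$ and one among the $\omega_2(r),\omega_3(r)$.

Continue either relation through the upper half-plane, around the single point $r^2\lambda_*$. This exchanges $\omega_1(r)^2$ with $\omega_2(r)^2$ and leaves the other functions unchanged. Hence the coefficients of $\omega_1(r)$ and $\omega_2(r)$ vanish. The remaining functions $\sqrt{\lambda+r^2}$ have distinct branch points, so they are independent.

*Step 2: the distances in (N2).* Here $\varrho$ is a Euclidean norm of the vector $(\omega_{d_j}(l_j))_j$, and this norm does not depend on $\lambda$. If all $d_j=0$, then $\varrho=0$. If some $|d_j|\ge2$, then $\varrho\to\infty$ as $\lambda\to\infty$. Otherwise the limits of $\varrho$ at $\lambda=0$ and $\lambda=\infty$ are $c_1\varrho_0$ and $c_*\varrho_0$ for some $\varrho_0>0$. In every case $\varrho\not\equiv1$.

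*Step 3: quantitative bounds.* We use three facts of semialgebraic geometry [3]:

- Maxima and minima over compact semialgebraic families are semialgebraic.
- A positive semialgebraic function of $L$ exceeds some power $L^{-\mu}$ for large $L$.
- The members of a semialgebraic family have a bounded number of connected components.

Fix the indices. The quantity in question is a continuous semialgebraic function $f(\lambda,y)$, analytic in $\lambda>0$. Let $y$ range over a compact semialgebraic set $\mathcal Y_L$, defined as follows. For (N1), require $1\le|z|\le L$ and $r_j\in[1,L]$, allowing also $r_j=0$ when $a_j=3$; require $|r_j^2-r_{j'}^2|\ge1$ when $j\ne j'$ and $a_j=a_{j'}$. For (N2), require $|l_j|\le L$ and Gram determinant at least $1$. In each case $\mathcal Y_L$ contains the $O(L^9)$ values of $y$ that occur in the statement.

By Steps 1 and 2 and compactness,
$$\phi(L)=\min_{y\in\mathcal Y_L,\ 1/L\le x\le L}\ \ \max_{x\le\lambda\le x+L^{-11}}|f(\lambda,y)|$$
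is positive. It is semialgebraic, so $\phi(L)>L^{-\mu}$ for large $L$. Hence $\{\lambda\in[1/L,L]:|f(\lambda,y)|<L^{-\mu}\}$ consists of boundedly many intervals, each of length at most $L^{-11}$. The union over the relevant $y$ has measure $O(L^{-2})$. The Borel–Cantelli lemma concludes. ∎

Let $\Lambda$ be this set of full measure, and fix $\lambda\in\Lambda$.

## 5. A weight adapted to the resonances

For large $L$ put
$$\eta=L^{-4\mu-4},\qquad h=\eta^6,\qquad K=L^3/h .$$
We write $X\lessapprox X'$ for $X\le C_NL^{C}X'$, where **the exponent $C$ depends only on $\mu$, and not on $N$**. In particular $K\lessapprox1$. Constants written $C$ or $C_N$ never depend on $L$.

**Lemma 6.** *For each $c\in\{c_1,c_2,c_3\}$ there is an even function $F\in C^\infty(\mathbb R^3\setminus0)$, positively homogeneous of degree one, such that*
$$|\xi|/2\le F\le2|\xi|,\qquad|\nabla F|+|\xi||\nabla^2F|\lessapprox1 .$$
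*Moreover, for all $l\in\mathbb Z^3$ with $|l|\le L$ and all $d$,*
$$|c\,l\cdot\hat\xi-\omega_d(l)|<ch\quad\Longrightarrow\quad l\cdot\nabla F(\xi)=0 .$$

*Proof.* Consider the set of planes $\{p:c\,l\cdot p=\omega_d(l)\}$ with $0<|l|\le L$. Call a *line* the intersection of two nonparallel planes of this set. The arrangement has three properties.

(a) The distance from the origin to a plane, to a line, or to a point where three planes meet transversally differs from $1$ by at least $\eta$. This is (N2).

(b) The angle between two nonparallel planes, or between a line and a nonparallel plane, has sine at least $L^{-3}\ge\eta$. This holds because the normals are integer vectors.

(c) A plane or line parallel to a plane $P$, and not contained in it, is at distance at least $\eta$ from $P$. Indeed, the two or three normals satisfy an integer relation $\sum z_jl_j=0$ with $|z_j|\le2L^2$. The distance is nonzero and equals $|\sum z_j\omega_{d_j}(l_j)|/(c|z_P||l_P|)$. Group equal terms and apply (N1) with $L^4$ in place of $L$.

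*Step 1: vertices.* A *vertex* is a point $p$ where a line $\ell$ meets the unit sphere. By (a), a unit direction $\nu_p$ of $\ell$ satisfies $|p\cdot\nu_p|\ge\eta$.

Every plane not containing $\ell$ is at distance at least $\eta^2$ from $p$. If it is parallel to $\ell$, this follows from (c). Otherwise, by (a), it meets $\ell$ at distance at least $\eta$ from $p$, and (b) applies. It follows that $p$ determines $\ell$, and that distinct vertices are at least $\eta^2$ apart.

We also need the following fact.

(d) If a unit vector $\theta$ is within $2h$ of two distinct planes, then it is within $C\eta^4$ of a vertex lying on both.

By (c) the planes meet in a line $\ell$, and by (b) $\theta$ is within $C\eta^5$ of $\ell$. By (a), the point $p_0$ of $\ell$ closest to the origin then satisfies $|p_0|\le1-\eta$. Write the projection of $\theta$ on $\ell$ as $p_0+x\nu$, with $|\nu|=1$ and $x\ge0$. Let $x_0=(1-|p_0|^2)^{1/2}\ge\eta$. Then $|x^2-x_0^2|\le C\eta^5$, so $|x-x_0|\le C\eta^4$. This proves (d).

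*Step 2: correction at the vertices.* Fix a smooth cutoff $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Set
$$F^\circ(\xi)=|\xi|+\sum_{p}\chi\Big(\frac{|\hat\xi-p|}{\eta^3}\Big)\Big(\frac{\xi\cdot\nu_p}{p\cdot\nu_p}-|\xi|\Big).$$
The terms have disjoint supports and size at most $2\eta^2|\xi|$. Also $|\nabla F^\circ|\le C/\eta$. Where $|\hat\xi-p|\le\eta^3$, the function $F^\circ$ is linear, and constant along the normal of every plane through $p$.

*Step 3: correction along the planes.* Let $P=\{p:\mathsf n\cdot p=\varrho\}$, with $|\mathsf n|=1$, be a plane meeting the sphere. Then $|\varrho|\le1-\eta$ by (a). Define
$$\pi_P(\xi)=\xi'+\frac{\varrho}{\sqrt{1-\varrho^2}}|\xi'|\,\mathsf n,\qquad\xi'=\xi-(\mathsf n\cdot\xi)\mathsf n .$$
This map is invariant under translation along $\mathsf n$. The vector $\pi_P(\xi)-\xi$ is parallel to $\mathsf n$, and its length is at most $C\eta^5|\xi|$ when $|\mathsf n\cdot\hat\xi-\varrho|\le2h$. Summing over these planes, set
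$$F=F^\circ+\sum_P\chi\Big(\frac{\mathsf n\cdot\hat\xi-\varrho}{h}\Big)\big(F^\circ\circ\pi_P-F^\circ\big).$$
By (d) and Step 2, wherever two cutoffs overlap, both of the corresponding terms vanish. So at most one term is nonzero at each point, and it is $O(\eta^4|\xi|)$. The first two derivatives on the unit sphere are bounded by a fixed power of $1/\eta$.

Suppose that $\hat\xi$ is at distance less than $h$ from a plane $P$. Then $P$ meets the sphere, by (a), and $F=F^\circ\circ\pi_P$ near $\xi$. Thus $\mathsf n\cdot\nabla F(\xi)=0$. This proves the stated implication, since $|l|\geq 1$ for $l\ne0$. Finally, the arrangement is symmetric about the origin, so we may replace $F$ by its even part. ∎

For $a\neq0$, let $F_a$ be the function associated with $c=|c_a|$.

The matrix $\mathcal L(\xi)/|\xi|$ is smooth in $(\hat\xi,1/|\xi|)$ up to $1/|\xi|=0$. There its seven eigenvalues $\mathrm ic_a$ are distinct. So for large $|\xi|$,
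$$\Pi_a(\xi)-\Pi_a^\infty(\hat\xi),\quad\nabla\Pi_a,\quad\nabla\omega_a-c_a\hat\xi,\quad\nabla^2\omega_a\quad\text{are all }O(1/|\xi|),\tag{10}$$
where the $\Pi_a^\infty$ are the spectral projectors of the principal part of $\mathcal L$.

Let $|\xi|\ge K$ and $|l|\le L$. By (10), $\omega_a(\xi+l)-\omega_a(\xi)=c_a\,l\cdot\hat\zeta+O(h/L)$ for every $\zeta$ on the segment $[\xi,\xi+l]$. For $a\ne0$, Lemma 6 therefore gives
$$|\omega_d(l)+\omega_a(\xi)-\omega_a(\xi+l)|\le|c_a|h/2\quad\Longrightarrow\quad F_a(\xi+l)=F_a(\xi).\tag{11}$$

## 6. The modified energy

### 6.1 Symmetric variables

Let $V=(\tilde\rho_\sigma,u_\sigma,E,B)$, where
$$\tilde\rho_\sigma=\beta_\sigma^{-1}\int_{\underline n}^{n_\sigma}\sqrt{p_\sigma'(z)/m_\sigma}\,\frac{dz}z .$$
Then $V=U+\Gamma(U,U)+O(|U|^3)$. Here $\Gamma$ is symmetric and bilinear, and $\Gamma(U,U)$ has only density components, each a constant times the corresponding $\rho_\sigma^2$. With $\tilde c_\sigma=\sqrt{p_\sigma'(n_\sigma)/m_\sigma}$, the fluid equations become
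$$
(\partial_t+\beta_\sigma u_\sigma\cdot\nabla)\tilde\rho_\sigma+\tilde c_\sigma\nabla\cdot u_\sigma=0,\qquad
(\partial_t+\beta_\sigma u_\sigma\cdot\nabla)u_\sigma+\tilde c_\sigma\nabla\tilde\rho_\sigma=\kappa_\sigma(E+\beta_\sigma u_\sigma\times B).
$$
Thus
$$\partial_tV=\mathcal LV+\mathcal N(V),\qquad\mathcal N(V)=A(V,\nabla)V+f(V),\tag{12}$$
with $A(0,\cdot)=0$ and $f(V)=O(|V|^2)$.

The symbol $A(V,\cdot)$ is a real element of the following vector space $\mathcal M$. An element of $\mathcal M$ is a matrix $A(\xi)$ that acts by zero on $(E,B)$, and on each $(\tilde\rho_\sigma,u_\sigma)$ by
$$\begin{pmatrix}g_\sigma\cdot\xi&g'_\sigma\,\xi^{T}\\ g'_\sigma\,\xi&(g_\sigma\cdot\xi)I\end{pmatrix},\qquad g_\sigma\in\mathbb C^3,\quad g'_\sigma\in\mathbb C .$$

Let $\mathcal N_2$ be the symmetric bilinear map giving the quadratic part of $\mathcal N$. Define the matrix $q(y,l,k)$ by $2\mathcal N_2(ye^{\mathrm il\cdot x},ze^{\mathrm ik\cdot x})=q(y,l,k)z\,e^{\mathrm i(k+l)\cdot x}$. Then
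$$q(y,l,k)=\mathrm iA_y(k)+q_0(y,l),\qquad A_y\in\mathcal M,\qquad|q_0(y,l)|\le C\langle l\rangle|y|.\tag{13}$$
Comparing the quadratic terms of (4) and (12) gives
$$\mathcal N_2(V,V)=\mathcal LG_2(V,V)+R(V,V)+2\Gamma(V,\mathcal LV)-\mathcal L\Gamma(V,V).\tag{14}$$
In particular $\mathbb P\mathcal N_2(S,S)=\mathcal B(S,S)$ for $S\in\ker\mathcal L$. This identifies (2) with the slow limit model of [1].

Since $\nabla\cdot B=0$, in this section we remove the direction $B^\parallel$ from the ranges of $\Pi_0(\xi)$, $\xi\ne0$, and of $\Pi_0^\infty$. The range of $\Pi_0^\infty$ is then the orthogonal sum of the three spaces $u_e^\perp$, $u_i^\perp$ and $E^\parallel$. We need two algebraic facts.

**(S1)** For $A\in\mathcal M$, the matrix $A(\xi)$ commutes with every $\Pi_a^\infty(\hat\xi)$. It is scalar on the range of $\Pi_a^\infty$ for $a\ne0$, and on each of the three spaces above. Indeed, for $|a|=1,2$ this range is spanned by $(\tilde\rho_\sigma,u_\sigma)=(1,\pm\hat\xi)$ for one species. For $|a|=3$ it involves only $(E,B)$.

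**(S2)** For all $y,l,k$ and $\hat\xi$, the matrix $\Pi_0^\infty q(y,l,k)\Pi_0^\infty$ preserves each of the three spaces. Indeed, $\mathcal N$ does not depend on $E$. The nonlinear terms for one species involve only that species and $B$. In the equation for $E$, the component $u_\sigma^\perp$ contributes a scalar multiple of itself, which has no parallel part.

### 6.2 Admissible symbols

Fix an integer $N\ge3$. The Young and Cauchy–Schwarz inequalities give
$$\sum_{k_1+k_2+k_3=0}\langle k_1\rangle^N\langle k_2\rangle^N\langle k_3\rangle\,|\hat X(k_1)||\hat X'(k_2)||\hat X''(k_3)|\le C\|X\|_N\|X'\|_N\|X''\|_3 .\tag{15}$$
Call a matrix function $b$ on $\mathbb Z^3$ *admissible* if, for all integer vectors $|\zeta|\le|k|/2$ and all $A\in\mathcal M$,
$$|b(k)|\lessapprox\langle k\rangle^{2N},\qquad|b(k+\zeta)-b(k)|\lessapprox|\zeta|\langle k\rangle^{2N-1},\qquad|[b(k),A(k)]|\lessapprox|A|\langle k\rangle^{2N}.$$
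Any $b$ with $|b|\lessapprox\langle k\rangle^{2N-1}$ is admissible. Since $K\lessapprox1$, the first bound implies the other two for $|k|\le6K$. Sharp cutoffs at frequencies near $K$ or $2K$ are therefore harmless.

**Lemma 7.** *Let $|l|\le L$. Let $b$ be admissible and supported in $|k|\ge4|l|$, and put $T_b=e^{\mathrm il\cdot x}b(-\mathrm i\nabla)$. Let $\mathsf A=A(x,\nabla)$, where $A(x,\cdot)\in\mathcal M$ is real. Then*
$$|\langle T_bX,X'\rangle|\lessapprox\|X\|_N\|X'\|_N,\qquad|\langle(T_b\mathsf A+\mathsf A^*T_b)X,X\rangle|\lessapprox\|A\|_N\|X\|_N^2 .$$

*Proof.* The first bound holds because $\langle k+l\rangle\sim\langle k\rangle$ on the support of $b$.

Let $A_\zeta\in\mathcal M$ be the Fourier coefficients of $A$. The matrix element of $T_b\mathsf A+\mathsf A^*T_b$ from $k$ to $k''=k+\zeta+l$ is
$$\mathrm i\big(b(k+\zeta)A_\zeta(k)-A_\zeta(k'')b(k)\big).\tag{16}$$
Suppose first that $|\zeta|\le|k|/2$ and that (16) is nonzero. Then $\langle k''\rangle\sim\langle k\rangle$. Up to the factor $\mathrm i$, (16) equals
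$$(b(k+\zeta)-b(k))A_\zeta(k)+[b(k),A_\zeta(k)]-A_\zeta(\zeta+l)b(k).$$
This is $\lessapprox|A_\zeta|\langle\zeta\rangle\langle k\rangle^N\langle k''\rangle^N$.

Suppose now that $|\zeta|>|k|/2$. The first term of (16) is $\lessapprox|A_\zeta|\langle\zeta\rangle^N\langle k''\rangle^N\langle k\rangle$. The second is $\lessapprox|A_\zeta|\langle\zeta\rangle^N\langle k\rangle^N\langle k''\rangle$. In all cases (15) applies. ∎

### 6.3 The energy estimate

Define
$$w_a(\xi)=\begin{cases}F_a(\xi)^{2N+1}/|\omega_a(\xi)|&\text{if }a\ne0\text{ and }|\xi|>K,\\ \langle\xi\rangle^{2N}&\text{otherwise,}\end{cases}\qquad \mathsf w=\sum_aw_a\Pi_a .$$
The multiplier $\mathsf w$ is self-adjoint, preserves real fields, and commutes with $\mathcal L$. It is admissible by Lemma 6, (10) and (S1). The energy $\mathcal E_2=\langle\mathsf wV,V\rangle$ is equivalent to $\|V\|_N^2$, with constants independent of $L$.

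**Proposition 8.** *There is $C_0\ge3$, depending only on $\mu$, with the following property. For each $N\geq 3$ and all large $L$ there is a real cubic form $\mathcal E_3$ with $|\mathcal E_3|\le C_NL^{C_0}\|V\|_N^3$, such that along solutions with $\|V\|_N$ small*
$$\Big|\frac d{dt}(\mathcal E_2-\mathcal E_3)\Big|\le C_N\Big(\|\mathbb PV\|_3+L^{C_0}\|V\|_N^2+L^{C_0-N}\|V\|_N\Big)\|V\|_N^2 .\tag{17}$$

It is essential that no power of $L$ multiplies $\|\mathbb PV\|_3$.

*Proof.* We compute with smooth solutions. The integrated inequality extends to $H^N$ solutions by approximation. We allow $\mathcal E_3$ to be complex and take its real part at the end.

Apply Lemma 7, with $l=0$ and $b=\mathsf w$, to the terms of degree at least three in $\mathcal N$. This shows that, up to an error $\lessapprox\|V\|_N^4$,
$$\frac d{dt}\mathcal E_2=\mathcal T(V,V,V),\qquad\mathcal T(V_1,V_2,V_3)=\frac23\sum_{\rm cyclic}\int\mathsf wV_1\cdot\mathcal N_2(V_2,V_3).$$
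The dot product here is bilinear. Expand into modes $V_j=\Pi_{a_j}(k_j)\hat V(k_j)e^{\mathrm ik_j\cdot x}$ with $k_1+k_2+k_3=0$, and put $\mathsf p=|V_1||V_2||V_3|$.

The quasilinear part of $\mathcal T$ is a sum of three matrix elements (16) with $b=\mathsf w$ and $l=0$. The semilinear part contains no derivative. So if $|k_3|$ is the smallest frequency,
$$|\mathcal T(V_1,V_2,V_3)|\lessapprox\langle k_1\rangle^N\langle k_2\rangle^N\langle k_3\rangle\,\mathsf p .\tag{18}$$
We split the sum into three regions.

**Region I: $\min|k_j|>L$.** By (18) and (15), this region contributes $\lessapprox L^{3-N}\|V\|_N^3$.

**Region II: $\min|k_j|\le L$ and $\max|k_j|\le2K$.** Put $\Phi=\sum_j\omega_{a_j}(k_j)$, and apply (N1) with $2K$ in place of $L$. Either $|\Phi|\ge(2K)^{-\mu}$, or the terms of $\Phi$ cancel identically.

In the first case, include $\mathcal T(V_1,V_2,V_3)/(\mathrm i\Phi)$ in $\mathcal E_3$. The sum of these terms is $\lessapprox\|V\|_N^3$. Its derivative along the linear flow cancels the corresponding cubic terms. The rest of its derivative is $\lessapprox\|V\|_N^4$, because the part of $\mathcal N(V)$ with frequencies at most $2K$ has $H^N$ norm at most $C_NK\|V\|_N^2$.

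In the second case, after relabelling, one of the following holds:

- All $a_j=0$, and $|k_3|$ is the smallest frequency.
- $a_3=0$, $a_1=-a_2\ne0$, and $|k_1|=|k_2|$.

In both, $V_3$ is a mode of $\mathbb PV$, and $\langle k_3\rangle\lesssim\langle k_1\rangle\sim\langle k_2\rangle$. Write $w^j=w_{a_j}(k_j)$ and $I_1=\int V_1\cdot\mathcal N_2(V_2,V_3)$, and define $I_2,I_3$ cyclically. Then
$$\tfrac32\mathcal T=w^1(I_1+I_2)+(w^2-w^1)I_2+w^3I_3 .$$
We have $|I_j|\le C\langle k_1\rangle\mathsf p$. By (13) and the symmetry of $A_y$, also $|I_1+I_2|\le C\langle k_3\rangle\mathsf p$.

In the first alternative, $|w^2-w^1|\le C_N\langle k_3\rangle\langle k_1\rangle^{2N-1}$. In the second, $w^1=w^2$. This is clear if $|k_1|\le K$. If $|k_1|>K$, then $|k_3|\le L$, and it follows from (11) with $d=0$ and the evenness of $F_{a_1}$.

Hence $|\mathcal T|\le C_N\langle k_1\rangle^{2N}\langle k_3\rangle\mathsf p$. By (15), these terms contribute at most $C_N\|\mathbb PV\|_3\|V\|_N^2$.

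**Region III: $\min|k_j|\le L$ and $\max|k_j|>2K$.** Denote the frequencies by $l,k,-k'$, where $|l|\le L$, $k'=k+l$ and $\max(|k|,|k'|)>2K$.

The term in which $\mathsf w$ falls on the frequency $l$ has coefficient at most $C_NL^{2N}|k|$. Since $|k|\ge L^3$, this is at most $C_NL^{-N}|k|^{2N}$, which is acceptable in (17).

The other terms sum to
$$\sum_{l,k}\ \sum_{a,a',d}\ \tau\hat V(k)\cdot\overline{\hat V(k')},\qquad\tau=\Pi_{a'}(k')\big(w_{a'}(k')q+w_a(k)q^\dagger\big)\Pi_a(k),$$
where
$$y=\Pi_d(l)\hat V(l),\qquad q=q(y,l,k),\qquad q^\dagger=q(\bar y,-l,k')^* .$$
These matrices are linear in $y$, so in estimates we take $|y|=1$. By (13), $q+q^\dagger$ is independent of $k$ and is $O(\langle l\rangle)$. Put
$$\Phi=\omega_d(l)+\omega_a(k)-\omega_{a'}(k').$$

*Claim.* We can write $\tau=\mathrm i\Phi\,b+\tau'$, linearly in $y$, where:

- $b=\Pi_{a'}(k')\,b\,\Pi_a(k)$, and $b$, extended by zero outside the region, is admissible in $k$;
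- $\tau'=0$ if $d\ne0$, and $|\tau'|\le C_N\langle l\rangle|k|^{2N}$ if $d=0$.

*Case 1: $a\neq a'$.* The speeds are distinct, so $|\Phi|\ge|k|/C$. By (10), (13) and (S1), $|\tau|\lessapprox|k|^{2N}$. Thus $b=\tau/(\mathrm i\Phi)$ satisfies $|b|\lessapprox|k|^{2N-1}$ and is admissible.

*Case 2: $a=a'=0$.* The middle factor of $\tau$ is
$$(w_0(k')-w_0(k))q+w_0(k)(q+q^\dagger).$$
So $|\tau|+|k||\nabla_k\tau|\le C_N\langle l\rangle|k|^{2N}$. If $d=0$, take $\tau'=\tau$ and $b=0$.

If $d\ne0$, then $\Phi=\omega_d(l)$ is independent of $k$ and bounded away from zero. Take $b=\tau/(\mathrm i\Phi)$. Replacing both projectors by $\Pi_0^\infty(\hat k)$ changes $b$ by $\lessapprox|k|^{2N-1}$. The resulting matrix commutes with $A(k)$, by (S1) and (S2). So $b$ is admissible.

*Case 3: $a=a'\ne0$.* By (10) and (S1), the commutator condition now follows from the bound on $|b|$. It therefore suffices to check that $|b|+|k||\nabla_kb|\lessapprox|k|^{2N}$.

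Let $J=\operatorname{sgn}(a)F_a^{2N+1}$, and write $X_{aa}=\Pi_a(k')X\Pi_a(k)$. Then $\tau=\tau_1+\tau_2$, where
$$\tau_1=\frac{J(k')-J(k)}{\omega_a(k')}\,q_{aa},\qquad\tau_2=J(k)\Big(\frac{q_{aa}}{\omega_a(k')}+\frac{q^\dagger_{aa}}{\omega_a(k)}\Big).$$

Regard $k$ as a real variable. Lemma 6 gives $|\tau_1|+|k||\nabla_k\tau_1|\lessapprox|k|^{2N}$. By (11), $\tau_1$ vanishes wherever $|\Phi|\le|c_a|h/2$. By (10), $|\nabla_k\Phi|\le CL/|k|$. Hence $\tau_1/(\mathrm i\Phi)$, defined as zero where $\Phi=0$, is admissible.

Since $q+q^\dagger=O(\langle l\rangle)$ and $F_a\le2|k|$, we have $|\tau_2|\le C_N\langle l\rangle|k|^{2N}$. If $d=0$, take $\tau'=\tau_2$.

If $d\ne0$, all three modes are waves, so by (6) the term $R$ in (14) does not contribute. Put $H_y=2G_2(y,\cdot)$ and $\Gamma_y=2\Gamma(y,\cdot)$. The first matrix is symmetric because $G$ is a gradient, and the second is diagonal. Hence $H_{\bar y}^*=H_y$ and $\Gamma_{\bar y}^*=\Gamma_y$. The interaction defining $q^\dagger$ has phase $-\Phi$. So (14) gives
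$$q_{aa}=\mathrm i\big(\omega_a(k')H_y+\Phi\Gamma_y\big)_{aa},\qquad q^\dagger_{aa}=\mathrm i\big(-\omega_a(k)H_y+\Phi\Gamma_y\big)_{aa}.$$
The terms in $H_y$ cancel in $\tau_2$, leaving
$$\tau_2=\mathrm i\Phi\cdot J(k)\Big(\frac1{\omega_a(k')}+\frac1{\omega_a(k)}\Big)(\Gamma_y)_{aa}.$$
The factor multiplying $\mathrm i\Phi$ is admissible. This proves the Claim.

By (15), the terms $\tau'$ contribute at most $C_N\|\mathbb PV\|_3\|V\|_N^2$. Include in $\mathcal E_3$ the $O(L^3)$ terms $\langle T_bV,V\rangle$, indexed by $l,a,a',d$. Their sum is $\lessapprox\|V\|_N^3$. Its derivative along the linear flow cancels the terms $\mathrm i\Phi b$.

In the rest of its derivative, $\mathcal N(V)$ replaces one factor $V$. If that factor is the low-frequency one, use $|\widehat{\mathcal N(V)}(l)|\le C\|V\|_N^2$. The other two possibilities sum to
$$\langle T_b\mathcal N(V),V\rangle+\langle T_bV,\mathcal N(V)\rangle,$$
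which Lemma 7 controls. All these terms are $\lessapprox\|V\|_N^4$. This proves (17). ∎

## 7. Proof of Theorem 2

Take $N_0=\max(C_0+1,\mu+7)$ and $L=\lceil\delta^{-1/N}\rceil$. Let $D(t)=\mathbb PU(t)-\varepsilon S_*(\varepsilon t)$. Consider an interval $[0,t_1]\subset[0,T/\varepsilon]$ on which
$$\|U\|_N\le M_1\delta,\qquad\|D\|_3\le\varepsilon.\tag{19}$$
The constant $M_1$ is chosen below, and $\delta_0$ is then taken small depending on $M_1$.

Since $\|V-U\|_N\le C_NM_1^2\delta^2\le\varepsilon$, we have $\|\mathbb PV\|_3\le(M+2)\varepsilon$. Moreover
$$L^{C_0}\|V\|_N^2+L^{C_0-N}\|V\|_N\le C(M_1)\,\delta^{2-C_0/N}\le\varepsilon .$$
Also $L^{C_0}\|V\|_N\le C(M_1)\delta^{1-C_0/N}$ is small. So $\mathcal E_2-\mathcal E_3$ is equivalent to $\|U\|_N^2$, with constants independent of $M_1$ and $\delta$.

Estimate (17) and Gronwall's lemma now give
$$\|U(t)\|_N\le C_NMe^{C_N(M+3)T}\delta .$$
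Choose $M_1$ so that the right side is at most $M_1\delta/2$.

Proposition 4 with $s=3$ gives $\|D\|_0\le C\delta^2$, together with the last bound in (3). Interpolating with $\|D\|_N\le C\delta$ gives $\|D\|_s\le C\delta^{2-s/N}$. Since $N_0>3$, this implies $\|D\|_3\le\varepsilon/2$.

Both bounds in (19) have been strictly improved. By continuity and the continuation criterion, they hold on all of $[0,T/\varepsilon]$. ∎

## 8. Proof of Theorem 3

Let $S_*$ have $B=\mathbf e_1$ and all other components zero. Put $\omega=\sqrt{1+\lambda}$ and
$$\psi=\cos(\omega t)\sin x_2\,\mathbf e_1+\sin(\omega t)\sin x_1\,\mathbf e_3 .$$
The field $Z^\ell=(0,\kappa_\sigma\psi,\partial_t\psi,-\nabla\times\psi)$ satisfies $\partial_tZ^\ell=\mathcal LZ^\ell$ and $\mathcal L^2Z^\ell=-\omega^2Z^\ell$. Set $W^\ell=\mathcal LZ^\ell$ and $W_0=W^\ell(0)$.

If the velocities of $X$ are divergence free, (6) gives
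$$\Omega_\sigma(\mathcal B(X,X'))=-\beta_\sigma[u_\sigma(X),\Omega_\sigma(X')],\qquad[u,v]=u\cdot\nabla v-v\cdot\nabla u .$$
It follows that $\mathcal B(W_0,S_*)\ne0$. It also follows that the time average $\mathsf m$ of $\mathcal B(Z^\ell,\mathcal B(W^\ell,S_*))$ satisfies
$$\Omega_\sigma(\mathsf m)=\tfrac12\omega\beta_\sigma^2\kappa_\sigma^3\sin x_1\sin x_2\,\mathbf e_3\ne0.\tag{20}$$

Suppose that the theorem fails. Then along a sequence with $\delta\to0$, the difference $D=S-\varepsilon S_*$ satisfies $\sup\|D\|_0=o(\delta^2)$. In particular $S/\varepsilon\to S_*$ in $L^2$, uniformly in time.

We use the bound $\|R(X,X')\|_{s-1}\lesssim\|X\|_3\|X'\|_s$, valid for $-1\le s\le3$. By (9),
$$\mathcal B(S,S)=\varepsilon\mathcal B(D,S_*)+\mathcal B(D,D)=o(\varepsilon\delta^2)\quad\text{in }H^{-3}.\tag{21}$$

*Step 1: the waves stay close to the linear solution.* By (4) and (6),
$$\partial_tW-\mathcal LW=\mathcal LG_2(W,W)+O(\delta\varepsilon)\quad\text{in }H^{-1}.$$
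The left side is also $O(\delta^2)$ in $H^{N-1}$.

A signed sum of three wave frequencies cannot cancel identically. So by (N1), the phase of an interaction of three waves is at least $C^{-1}(\langle k_1\rangle+\langle k_2\rangle)^{-\mu}$ in modulus. Dividing by these phases defines a bounded symmetric bilinear map $\mathcal K:H^{\mu+3}\times H^{\mu+3}\to L^2$ with
$$2\mathcal K(W,\mathcal LW)-\mathcal L\mathcal K(W,W)=\mathcal LG_2(W,W).$$
Thus $(\partial_t-\mathcal L)(W-\mathcal K(W,W))=O(\delta\varepsilon)$ in $H^{-1}$. It follows that $\|W-\delta W^\ell\|_{-1}\lesssim\delta(\delta+\varepsilon t)$. Interpolating with $H^7$ gives
$$\|W-\delta W^\ell\|_3\lesssim\delta(\delta+\varepsilon t)^{1/2}.\tag{22}$$

*Step 2: $\varepsilon=o(\delta)$.* For $0\le t\le1$, equations (7), (21) and (22) give, in $H^{-3}$,
$$\partial_tD=\mathcal B(S,S)+\mathcal B(W,D)+\varepsilon\mathcal B(W,S_*)=\varepsilon\delta\big(\mathcal B(W^\ell,S_*)+o(1)\big).$$
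Since $\mathcal B(W_0,S_*)\neq0$ and $D=o(\delta^2)$, this forces $\varepsilon=o(\delta)$. By interpolation, $\|S\|_3\lesssim\sqrt{\varepsilon\delta}=o(\delta)$.

*Step 3: the drift.* Fix $0<\theta\le\min(1,T)$ and let $t\le\theta/\varepsilon$. By (22) and Step 2, up to errors $O(\sqrt\theta)+o(1)$ in $H^3$,
$$U/\delta=W^\ell,\qquad Z/\delta=Z^\ell,\qquad Y/\delta^2=\mathbb QG_2(W^\ell,W^\ell).$$
The densities of $W^\ell$ vanish, so $G_2(W^\ell,W^\ell)$ has only density components. The projector $\mathbb Q$ preserves the subspace of components $(\rho_\sigma,E)$, because $\mathcal L^2$ does. Hence $\mathbb QG_2(W^\ell,W^\ell)$ has zero velocities, and $\mathcal B(\mathbb QG_2(W^\ell,W^\ell),\cdot)=0$.

Integrate (8) over $[0,\theta/\varepsilon]$, divide by $\delta^2$, and work in $H^{-3}$. The left side is $o(1)+O(\varepsilon/\delta)=o(1)$. The first term on the right is $o(1)$ by (21). The second is $O(\theta^{3/2})+o(1)$. The third is $-\theta\mathsf m+O(\theta^{3/2})+o(1)$.

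In the limit we obtain $\|\mathsf m\|_{-3}\le C\sqrt\theta$. Letting $\theta\to0$ contradicts (20). ∎
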